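\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\title[Almost global consensus on manifolds of arbitrary topology]{Almost global consensus for interaction models on Riemannian manifolds of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
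\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\begin{abstract}
We study the nonlocal interaction equation on a Riemannian manifold, for attractive potentials that depend only on the geodesic distance. In each dimension we construct a single real-analytic interaction profile with the following property. On every complete manifold with bounded curvature and positive injectivity radius, and at every sufficiently short interaction range, the only stable equilibria are Dirac masses. No assumption is made on the topology of the manifold or on the support of the equilibrium. On closed real-analytic manifolds we deduce that almost every initial configuration reaches consensus, with the same potential for all numbers of agents. This holds for all-to-all coupling and on all sufficiently good expander networks. We also prove consensus for generic initial measures in the continuum model. The main step is a Liouville theorem for stable equilibria of infinite mass in Euclidean space.
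\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the formation of consensus in the interaction model
\begin{equation}\label{model}
\partial_t\rho+\nabla\cdot(\rho v)=0,\qquad v(x,t)=-\int_M\nabla_xK(x,y)\dd\rho_t(y),
\end{equation}
where $\rho_t$ is a probability measure on a Riemannian manifold $M$. The potential $K$ is intrinsic and attractive, that is, it is an increasing function of the geodesic distance $d$. For a sum of $N$ point masses, \eqref{model} describes $N$ agents that pull on each other along geodesics. Consensus means that the whole population gathers at one point.

Fetecau and Park \cite{FP}, following \cite{FHP,FPa}, proved that consensus forms on any manifold of bounded curvature, provided the initial measure is supported in a small convex ball. In applications such as rendezvous and synchronization one would like to dispense with this hypothesis, since it asks the agents to be in rough agreement from the start. Topology then becomes an obstacle. Agents spread around a non-contractible loop can hold each other in a stable equilibrium, as Markdahl showed for the standard consensus protocols \cite{Markdahl}. For power-law potentials three agents are enough (Remark \ref{rem:convex}).

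Two kinds of almost global results are known. The first concerns special manifolds. These include spheres \cite{MTG}, certain Stiefel manifolds \cite{MB}, and homogeneous spaces such as $SO(n)$ with chordal all-to-all coupling \cite{SS1}. Even the circle is delicate. Criscitiello, Rebjock, McRae and Boumal \cite{CRMB} found an analytic attractive kernel on it for which all-to-all consensus fails for every $N\geq5$. Synchronization for the self-attention kernel, conjectured in \cite{GLPR}, was proved by Polyanskiy, Rigollet and Yao \cite{PRY} with an argument that uses the cyclic order of the agents. Results of the second kind adapt the potential to the number of agents, as is done on the circle in \cite{SS2,MT} and on $SO(3)$ in \cite{TAV}. The interaction range is made so short that $N$ agents cannot form a chain around a loop. These potentials degenerate as $N\to\infty$, and so they give no information on \eqref{model}.

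We show that one fixed potential suffices, whatever the topology. For each dimension $n$ we construct a real-analytic increasing function $g_n$, and we take $K=g_n(d^2/\eps^2)$. The range $\eps$ need only be small relative to the curvature and the injectivity radius. We prove the following.
\begin{enumerate}
\item[(i)] Every stable equilibrium of \eqref{model} is a Dirac mass (Theorem \ref{thm:main}).
\item[(ii)] If $M$ is closed and real-analytic, then for every $N$ and all masses, almost every configuration converges to consensus. The same holds on every network whose spectral expansion is good enough, with a threshold independent of $N$. This includes arbitrarily large networks of bounded degree (Theorem \ref{thm:particles}).
\item[(iii)] On the same manifolds, solutions of \eqref{model} reach consensus for an open dense set of initial measures in $W_\infty$, and for a residual set in $W_2$ (Theorem \ref{thm:pde}).
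\end{enumerate}
The analytic class contains all compact homogeneous spaces and all closed flat and hyperbolic manifolds, and every closed manifold carries an analytic metric. Analyticity is used only to ensure that particle trajectories converge. The statement on networks is a counterpart, on an arbitrary manifold, of the theorem of Abdalla et al.\ \cite{Abdalla} for the Kuramoto model on the circle.

The main difficulty is that arbitrarily many agents can form chains, nets and lattices at the scale $\eps$. After magnification these become equilibria of infinite mass in $\R^n$, and all of them must be shown to be unstable. We build $g_n$ by induction, adding one weak long-range term for each dimension. The terms already present force a stable equilibrium to extend locally in all $n$ directions. Force balance then spreads its mass evenly over a large region. On such a distribution the new term causes a long-wave collapse, much like the Jeans instability of a self-gravitating medium. The spreading step adapts an idea from Serre's compensated integrability \cite{Serre}, namely to test a balance of positive stresses against a Brenier map.

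Section \ref{sect:prelim} fixes the assumptions and the notions of solution and stability. Section \ref{sect:euclid} constructs $g_n$ and proves the Liouville theorem, which is carried over to manifolds in Section \ref{sect:manifold}. Sections \ref{sect:discrete} and \ref{sect:continuum} treat the discrete and continuum dynamics. The proofs of three lemmas on the cut locus are given in the Appendix.

\section{Preliminaries}\label{sect:prelim}

We work under two standing assumptions. Write $G_\ell(r)=e^{-r^2/(2\ell^2)}$.
\smallskip

\noindent(\textbf M) $M$ is a smooth, complete, connected Riemannian manifold of dimension $n$, and $\kappa\geq0$ is such that the sectional curvature lies in $[-\kappa,\kappa]$ and $\inj(M)\geq\kappa^{-1/2}$.
\smallskip

\noindent(\textbf K) $K(x,y)=g(d(x,y)^2/\eps^2)$, where $\eps>0$ and
\[
g(r^2)=\int\bigl(1-G_\ell(r)\bigr)\dd\omega(\ell)
\]
for a finite measure $\omega\geq\delta_1$ with compact support in $[1,\infty)$.
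\smallskip

Euclidean space satisfies (\textbf M) with $\kappa=0$, and every closed connected manifold satisfies it for some $\kappa$. The function $g$ is real-analytic with $g'>0$, so $K$ is strongly attractive in the sense of \cite{FP}. Rescaling distance and time replaces $(\eps,\kappa)$ by $(1,\eps^2\kappa)$. \emph{In all definitions and proofs we therefore take $\eps=1$.} Set
\[
a(r)=2g'(r^2)=\int\ell^{-2}G_\ell(r)\dd\omega,\qquad
b(r)=-4g''(r^2)=\int\ell^{-4}G_\ell(r)\dd\omega .
\]
Away from the cut locus, $-\nabla_xK(x,y)=a(d(x,y))\log_xy$. The energy is
\[
E[\rho]=\frac12\iint K(x,y)\dd\rho(x)\dd\rho(y).
\]
We denote by $\cP(M)$ the probability measures on $M$, by $W_p$ the Wasserstein distances, and by $\cG$ the space of minimizing geodesics $\gamma:[0,1]\to M$.

\subsection{Notion of solution}
Since supports are unrestricted, agents may meet each other's cut loci. We use Filippov's convention there. For $M$ closed, let $\cV(\rho,x)$ be the set of $v\in T_xM$ such that
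\[
v\cdot e\leq\int_M a(d(x,y))\max_{\gamma\in\cG,\ \gamma(0)=x,\ \gamma(1)=y}\gamma'(0)\cdot e\,\dd\rho(y)\qquad\text{for all }e\in T_xM.
\]
If $\rho$ gives no mass to the cut locus of $x$, the only element of $\cV(\rho,x)$ is the velocity in \eqref{model}.

\begin{definition}\label{def:sol}
A curve $(\rho_t)_{t\geq0}$ in $\cP(M)$ is a \emph{solution} of \eqref{model} if $E[\rho_t]$ is non-increasing and $\rho_t$ is the law of $X(t)$, where $X$ is a random Lipschitz curve that almost surely satisfies $X'(t)\in\cV(\rho_t,X(t))$ for a.e.\ $t$.
\end{definition}

Existence for all initial measures is shown in Section \ref{sect:continuum}.

\subsection{Stable equilibria}
Let $\gamma\in\cG$ have length $r$, and let $u_0,u_1$ be tangent vectors at its endpoints. Let $J$ be the field along $\gamma$ that has these end values and is affine in a parallel frame. With $\mathrm{Rm}$ the curvature tensor, define
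\begin{align*}
\cA(\gamma;u_0,u_1)&=a(r)\,\gamma'\cdot J',\\
\cB(\gamma;u_0,u_1)&=a(r)\Bigl(|J'|^2-\int_0^1\mathrm{Rm}(J,\gamma')\gamma'\cdot J\dd t\Bigr)-b(r)(\gamma'\cdot J')^2 .
\end{align*}
These are the first two derivatives at $s=0$ of
\begin{equation}\label{barrier}
s\mapsto g\Bigl(\int_0^1\bigl|\partial_t\exp_{\gamma(t)}(sJ(t))\bigr|^2\dd t\Bigr).
\end{equation}
This function is at least $K(\exp su_0,\exp su_1)$, with equality at $s=0$. For a vector field $V$ we write $\cA_V(\gamma)$ and $\cB_V(\gamma)$ when $u_0=V(\gamma(0))$ and $u_1=V(\gamma(1))$.

\begin{definition}\label{def:stable}
A non-negative Radon measure $\nu$ on $M$, of at most polynomial growth, is \emph{stable} if there is a measure $\Pi$ on $\cG$, whose image under the endpoint map is $\nu\otimes\nu$, such that
\begin{equation}\label{stable}
\int\cA_V\dd\Pi=0\qquad\text{and}\qquad\int\cB_V\dd\Pi\geq0
\end{equation}
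for every continuous, compactly supported vector field $V$. It is \emph{trivial} if its support has at most one point.
\end{definition}

We may take $\Pi$ invariant under reversal of geodesics. By \eqref{barrier}, every compactly supported $W_\infty$-local minimizer of $E$ is stable. So is every compactly supported steady state with non-negative second variation, if $K$ is smooth near $\supp\rho\times\supp\rho$. In $\R^n$, with $r=|x-y|$, conditions \eqref{stable} read
\begin{gather}
\iint a(r)\,(x-y)\cdot(V(x)-V(y))\dd\nu\dd\nu=0,\label{first}\\
\iint\Bigl[a(r)|V(x)-V(y)|^2-b(r)\bigl((x-y)\cdot(V(x)-V(y))\bigr)^2\Bigr]\dd\nu\dd\nu\geq0.\label{second}
\end{gather}
Condition \eqref{first} says that the force vanishes $\nu$-a.e., so it extends to bounded Borel fields $V$ with compact support.

\subsection{Some results from Riemannian geometry}
We use the following consequences of Jacobi field comparison; see \cite{Chavel}. Let $r\sqrt\kappa$ be smaller than a dimensional constant. Put $d_p=d(\cdot,p)$, and let $e_1,\dots,e_n$ be an orthonormal frame on $B_r(p)$ that is parallel along the geodesics from $p$.
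\smallskip

\noindent(G1) The ball $B_r(p)$ is strongly convex. On it, $d_p$ is convex, $\Hess(d_p^2/2)\geq\frac12$, and $|\nabla e_i|\leq C\kappa r$.
\smallskip

\noindent(G2) In normal coordinates, $e_i=\partial_i+O(\kappa r^2)$. Hence, in this frame, the minimizing geodesic from $x$ to $y$ in $B_r(p)$ has velocity $y-x+O(\kappa r^3)$, and parallel transport along it is $\mathrm{Id}+O(\kappa r^2)$.
\smallskip

The first lemma says that an isolated cluster is destabilized by translating it. On the circle this test is used in \cite{Taylor,MT,PRY}.

\begin{lemma}\label{lem:cluster}
There are $\kappa_n>0$ and $C_n\geq n$, depending only on $n$, with the following property. Let $\kappa\leq\kappa_n$, and let $R\geq1$ satisfy
\begin{equation}\label{tail}
r^2b(r)>(n+C_n\kappa r^2)\,a(r)\qquad\text{for all }r\geq R.
\end{equation}
If $\nu$ is stable, $\nu(B_1(p))>0$ and $\nu(B_{R+1}(p)\setminus B_1(p))=0$, then $\nu$ is trivial.
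\end{lemma}

\begin{proof}
Let $\cG_j$ be the set of geodesics with exactly $j$ endpoints in $B_1(p)$. Almost every geodesic in $\cG_1$ has length $r\geq R$. Let $\chi$ be a cutoff that equals $1$ on $B_1(p)$ and is supported in $B_2(p)$. The first condition in \eqref{stable} with $V=\chi\nabla(d_p^2/2)$, together with (G1), gives
\begin{equation}\label{virial}
\frac12\int_{\cG_2}ar^2\dd\Pi\leq\int_{\cG_1}ar\dd\Pi\leq\int_{\cG_1}ar^2\dd\Pi .
\end{equation}
Next take $V_i=\chi e_i$. On $\cG_2$ we have $\sum_i\cB_{V_i}\leq C\kappa ar^2$, by (G1). Almost everywhere on $\cG_1$ the fields vanish at one endpoint, so $\sum_i\cB_{V_i}\leq na-r^2b+n\kappa ar^2$. Stability and \eqref{virial} yield
\[
0\leq\int_{\cG_1}\bigl((n+C_n\kappa r^2)a-r^2b\bigr)\dd\Pi,\qquad C_n=n+2C.
\]
By \eqref{tail}, $\Pi(\cG_1)=0$. Thus $\nu$ is carried by $B_1(p)$, and by \eqref{virial} it is carried by one point.
\end{proof}

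\begin{lemma}\label{lem:limit}
Let $\nu_k$ be non-trivial stable measures on $n$-manifolds $M_k$ with $\kappa_k\to0$, for potentials whose functions $a_k,b_k$ satisfy \eqref{tail} with a common $R$. Suppose that $a_k,b_k$ converge locally uniformly to the functions $a,b$ of a potential satisfying \textup{(\textbf K)}. Suppose that, in normal coordinates at points $p_k$, the measures $\nu_k$ converge vaguely to a measure $\nu\neq0$ of polynomial growth. Finally, assume that for every $r$,
\begin{equation}\label{tight}
\lim_{S\to\infty}\limsup_{k\to\infty}\sup_{x\in B_r(p_k)}\int_{d>S}\bigl[(1+d+\kappa_kd^2)a_k(d)+d^2b_k(d)\bigr]\dd\nu_k(y)=0,
\end{equation}
where $d=d(x,y)$. Then $\nu$ is a non-trivial stable measure on $\R^n$.
\end{lemma}

\begin{proof}
Transplant a field $V\in C_c(\R^n;\R^n)$ to $M_k$ as $\sum V^ie_i$. Long geodesics contribute negligibly to \eqref{stable}, by \eqref{tight}. On geodesics of bounded length the integrands converge uniformly to those of \eqref{first} and \eqref{second}, by (G2). Hence $\nu$ is stable.

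Suppose that $\nu=c\,\delta_z$. Take $\zeta\geq0$ in $C_c(\R^n\setminus\{z\})$, positive where $\frac12\leq|x-z|\leq R+2$, and let $V(x)=\zeta(x)(z-x)$. By reversal symmetry, (G2) and \eqref{tight},
\[
0=\int a_k(r)\,V(\gamma(0))\cdot\gamma'(0)\dd\Pi_k=\int\zeta(x)\Bigl(c\,a(|x-z|)\,|x-z|^2+o(1)\Bigr)\dd\nu_k(x),
\]
with $o(1)$ uniform on $\supp\zeta$. So $\int\zeta\dd\nu_k=0$ for large $k$. Lemma \ref{lem:cluster}, applied at the point with coordinates $z$, shows that $\nu_k$ is trivial. This is a contradiction.
\end{proof}

\section{Stable equilibria in Euclidean space: a Liouville theorem}\label{sect:euclid}

Given integers $L_1,L_2,\ldots\geq3$, define
\begin{equation}\label{profile}
g_n(r^2)=1-G_1(r)+\sum_{j=1}^nL_j^{-1/2}\int_1^{L_j}\bigl(1-G_\ell(r)\bigr)\,\ell^{-j}\dd\ell .
\end{equation}
We will choose the $L_j$ so that the following holds for every $n$.
\smallskip

\noindent$(\mathbf H_n)$ Every measure on $\R^n$ that is stable for $g_n$ is trivial.
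\smallskip

Since $\R^0$ is a point, $(\mathbf H_0)$ holds. For the lemmas of this section we fix $n\geq1$ and $L_1,\dots,L_{n-1}$ such that $(\mathbf H_{n-1})$ holds, and we write $L=L_n$. Constants may depend on $n$ and $L_1,\dots,L_{n-1}$, but \emph{not on $L$ or on the measure}. Split $a=a^\circ+\tilde a$ and $b=b^\circ+\tilde b$, where $a^\circ,b^\circ$ belong to $g_{n-1}$ and
\[
\tilde a=L^{-1/2}\int_1^L\ell^{-n-2}G_\ell\dd\ell,\qquad\tilde b=L^{-1/2}\int_1^L\ell^{-n-4}G_\ell\dd\ell .
\]
Also set
\[
D(r)=r^2b(r)-na(r),\qquad H(r)=(1+r)^{-n-1/4}e^{-2r/L},\qquad s=\sqrt n\,L .
\]
Note that $D=-\Delta_xK$. A bounded change of $r$ changes $H$ by a factor that is bounded uniformly in $L$.

\begin{lemma}\label{lem:kernel}
There are constants $C,c>0$ and $R\geq1$ such that
\begin{enumerate}
\item[(i)] $(1+r^2/L^2)\,a\leq(n+2)D+C(1+r^2)\,a^\circ$;
\item[(ii)] $D(r)>0$ for $r\geq R$;
\item[(iii)] $(1+r)\tilde a+(1+r^2)\tilde b\leq CL^{-1/4}H$;
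\item[(iv)] $r^2a(r)\geq cL^{1/2-n}$ for $1\leq r\leq s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde D=r^2\tilde b-n\tilde a$. Integrating
\[
\partial_\ell(\ell^{-n-1}G_\ell)=r^2\ell^{-n-4}G_\ell-(n+1)\ell^{-n-2}G_\ell
\]
over $[1,L]$ gives
\begin{equation}\label{subharm}
\tilde D\geq\tilde a-L^{-1/2}G_1 .
\end{equation}
Since $\tilde b\geq\tilde a/L^2$, we also have $\tilde D\geq(r^2/L^2-n)\tilde a$. Add this to $n+1$ times \eqref{subharm}, and use $G_1\leq a^\circ$ and $\tilde D\leq D+na^\circ$. This gives (i).

We have $\tilde a\geq L^{-1/2}3^{-n-2}G_2$, so by \eqref{subharm}, $\tilde D>0$ beyond a radius independent of $L$. The same is true of $r^2b^\circ-na^\circ$, because $b^\circ\geq ca^\circ$. This proves (ii).

For $1\leq\ell\leq L$,
\[
\bigl((1+r)\ell^{-n-2}+(1+r^2)\ell^{-n-4}\bigr)G_\ell(r)\leq C\ell^{-n-1}e^{-r^2/(4\ell^2)}\leq C\ell^{-3/4}H(r).
\]
Integration in $\ell$ gives (iii).

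For (iv), let $\sigma=\min\{\max\{r,2\},L\}$, so that $\frac12\leq r/\sigma\leq\sqrt n$. Keeping only $\ell\in[\sigma/2,\sigma]$ gives $r^2\tilde a\geq cL^{-1/2}\sigma^{1-n}\geq cL^{1/2-n}$.
\end{proof}

Let $\nu$ be a non-trivial measure on $\R^n$ that is stable for $g_n$. For $q,p\in\Z^n$ put
\[
\nu_q=\nu(q+[0,1)^n),\qquad Q_p=\Z^n\cap(Lp+[0,L)^n),\qquad Z_p=\sum_{q\in Q_p}\nu_q^2 .
\]
By polynomial growth, $e^{-|p|}Z_p$ attains a positive maximum. After translating $\nu$ we may therefore assume that
\[
Z_p\leq e^{|p|}Z\quad\text{for all }p,\qquad\text{where }Z:=Z_0>0 .
\]
If $j\in Q_p$ and $|q|\leq5s$, then $e^{-2|j-q|/L}\leq Ce^{-2|p|}$. The function $(1+|q|)^{-n-1/4}$ is summable over $\Z^n$. Hence
\begin{equation}\label{sum}
\sum_{|q|\leq5s}\ \sum_{j\in\Z^n}H(|j-q|)\,(\nu_j^2+\nu_q^2)\leq C\sum_pe^{-2|p|}Z_p\leq CZ .
\end{equation}
We will obtain incompatible upper and lower bounds for the total tension
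\[
Y=\int_{|x|\leq3s}\int a(|x-y|)\,|x-y|^2\dd\nu(y)\dd\nu(x).
\]
The upper bound comes from the second variation.

\begin{lemma}\label{lem:upper}
$Y\leq CZ$.
\end{lemma}

\begin{proof}
For a scalar $\eta\in C_c(\R^n)$, sum \eqref{second} over the fields $V=\eta e_i$. The result is
\[
\iint D(r)\,|\eta(x)-\eta(y)|^2\dd\nu\dd\nu\leq0 .
\]
Summing over components, the same holds for vector-valued $\eta$. By Lemma \ref{lem:kernel}(i),
\begin{equation}\label{dirichlet}
\iint\Bigl(1+\frac{r^2}{L^2}\Bigr)a\,|\eta(x)-\eta(y)|^2\dd\nu\dd\nu\leq C\iint(1+r^2)\,a^\circ\,|\eta(x)-\eta(y)|^2\dd\nu\dd\nu .
\end{equation}
Let $\chi:\R^n\to[0,1]$ be $1/s$-Lipschitz, equal to $1$ on $B_{3s}(0)$ and to $0$ outside $B_{4s}(0)$. Take $\eta(x)=\chi(x)(x,s)\in\R^{n+1}$. This map is $C$-Lipschitz, and $r^2(1+r^2)a^\circ\leq CH$. So the right side of \eqref{dirichlet} is at most $CZ$, by \eqref{sum}.

If $|x|\leq3s$, then $s(1-\chi(y))\leq|\eta(x)-\eta(y)|$ and
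\[
\chi(y)\,r\leq|x-\chi(y)y|+(1-\chi(y))|x|\leq4|\eta(x)-\eta(y)| .
\]
Thus $\min\{r,s\}\leq5|\eta(x)-\eta(y)|$. Since $r^2\leq(1+r^2/L^2)\min\{r,s\}^2$, the left side of \eqref{dirichlet} is at least $Y/25$.
\end{proof}

The induction hypothesis is used only in the next lemma. It shows that $\nu$ extends in all directions near any cube that is not much lighter than its surroundings.

\begin{lemma}\label{lem:simplex}
For every $\Lambda>0$ there are $c_*>0$ and $L_*$ with the following property. Let $L\geq L_*$, let $\nu$ be non-trivial and stable for $g_n$, and let $q\in\Z^n$ satisfy
\begin{equation}\label{good}
\sum_jH(|j-q|)\,\nu_j\leq\Lambda\nu_q .
\end{equation}
Then there are Borel sets $U_0,\dots,U_n\subset B_{1/c_*}(q)$ with $\nu(U_i)\geq c_*\nu_q$, and a point $y_q$, such that
\[
B_{c_*}(y_q)\subset\operatorname{conv}\{x_0,\dots,x_n\}\qquad\text{whenever }x_i\in U_i\text{ for all }i .
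\]
\end{lemma}

\begin{proof}
Otherwise, for each $k$ there is a counterexample $\nu^k$ with $c_*=1/k$ and $L\geq k$. Condition \eqref{good} forces $\nu^k_q>0$. After a translation and multiplication by a constant, $q=0$ and $\nu^k_0=1$. Then $\int H(|y|)\dd\nu^k(y)\leq C\Lambda$. A subsequence converges vaguely to a measure $\nu^\infty\neq0$ with $\int(1+|y|)^{-n-1/4}\dd\nu^\infty<\infty$.

We check the hypotheses of Lemma \ref{lem:limit}, with $\kappa_k=0$. Lemma \ref{lem:kernel}(ii) gives \eqref{tail}. By Lemma \ref{lem:kernel}(iii), $\tilde a$ and $\tilde b$ tend to zero uniformly, and they contribute $O(L^{-1/4})$ to the integral in \eqref{tight}. The terms $a^\circ,b^\circ$ satisfy \eqref{tight} because $((1+r)a^\circ+r^2b^\circ)/H\to0$ as $r\to\infty$, uniformly in $L$. Hence $\nu^\infty$ is non-trivial and stable for $g_{n-1}$.

If $\nu^\infty$ were carried by a hyperplane, then testing with fields parallel to the hyperplane would show that it is stable there. This contradicts $(\mathbf H_{n-1})$. So $\supp\nu^\infty$ contains affinely independent points $z_0,\dots,z_n$. Let $y_q$ be their barycentre and let $U_i=B_\delta(z_i)$. For small $\delta$, every simplex with one vertex in each $U_i$ contains $B_\delta(y_q)$. Moreover $\liminf_k\nu^k(U_i)\geq\nu^\infty(U_i)>0$. So $\nu^k$ is not a counterexample when $k$ is large.
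\end{proof}

Force balance now yields a reverse Cauchy--Schwarz inequality at the scale $L$.

\begin{lemma}\label{lem:spread}
If $L$ is large enough, independently of $\nu$, then $L^nZ\leq C\,\nu([0,L)^n)^2$.
\end{lemma}

\begin{proof}
\emph{Step 1: good cubes.} By Cauchy--Schwarz and \eqref{sum},
\[
\sum_{q\in Q_0}\Bigl(\sum_jH(|j-q|)\,\nu_j\Bigr)^2\leq CZ .
\]
So the $q\in Q_0$ that violate \eqref{good} contribute at most $CZ/\Lambda^2$ to $Z$. Fix $\Lambda$ so that this is at most $Z/2$, and let $Q$ be the set of $q\in Q_0$ that satisfy \eqref{good}. Assume $L\geq\max\{L_*,1/c_*\}$. Put $\mu=\sum_{q\in Q}\nu_q$ and $t_q=\nu_q/\mu$.

\emph{Step 2: a convex test function.} By Brenier's theorem \cite{Brenier}, there is a convex $\Psi:\R^n\to\R$ whose gradient pushes normalized Lebesgue measure on the unit ball to $\sum_{q\in Q}t_q\delta_{y_q}$. Let
\[
\Phi(x)=\max_{|\xi|\leq1}\bigl(x\cdot\xi-\Psi(\xi)\bigr).
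\]
This function is convex and $1$-Lipschitz. If $|\xi|<1$ and $\nabla\Psi(\xi)=y_q$, then $\xi\in\partial\Phi(y_q)$. So $\partial\Phi(y_q)$ fills at least a fraction $t_q$ of the unit ball, and
\begin{equation}\label{subdiff}
\diam\partial\Phi(y_q)\geq t_q^{1/n}.
\end{equation}
Let $T(x)$ be the element of least norm in $\partial\Phi(x)$, and set
\[
F(x,y)=(x-y)\cdot(T(x)-T(y))\geq0.
\]

\emph{Step 3: force balance.} Let $\theta\geq0$ be $1/s$-Lipschitz, equal to $1$ on $B_{2s}(0)$ and to $0$ outside $B_{3s}(0)$. Apply \eqref{first} to $V=\theta T$, and write
\[
V(x)-V(y)=\theta(x)(T(x)-T(y))+(\theta(x)-\theta(y))T(y).
\]
Using $|T|\leq1$ and Lemma \ref{lem:upper}, we get
\begin{equation}\label{balance}
\iint\theta(x)\,a(r)F(x,y)\dd\nu\dd\nu\leq\iint a(r)\,r\,|\theta(x)-\theta(y)|\dd\nu\dd\nu\leq\frac{2Y}s\leq\frac{CZ}L .
\end{equation}

\emph{Step 4: the contribution of a good cube.} Let $q\in Q$, take $x_i\in U_i$ as in Lemma \ref{lem:simplex}, and put $S=\sum_{i=1}^nF(x_i,x_0)$. The convex function
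\[
x\mapsto\Phi(x)-\Phi(x_0)-T(x_0)\cdot(x-x_0)
\]
is non-negative, and its value at $x_i$ is at most $F(x_i,x_0)$. Hence it lies between $0$ and $S$ on $B_{c_*}(y_q)$. Its subgradients at $y_q$ therefore have norm at most $S/c_*$, and \eqref{subdiff} gives $t_q^{1/n}\leq2S/c_*$. Average this inequality over $x_i\in U_i$ with respect to $\nu$. Since $a\geq G_1$ is bounded below at distances up to $2/c_*$, we obtain
\[
\nu_q^2\,t_q^{1/n}\leq C\iint_{B_{1/c_*}(q)\times B_{1/c_*}(q)}a(r)F(x,y)\dd\nu\dd\nu .
\]

\emph{Step 5: summation.} The balls $B_{1/c_*}(q)$ have bounded overlap and lie in $B_{2s}(0)$. So \eqref{balance} gives $\sum_Q\nu_q^2t_q^{1/n}\leq CZ/L$. On the other hand, Jensen's inequality with weights $t_q$ gives
\[
\sum_Q\nu_q^2\,t_q^{1/n}=\mu^2\sum_Qt_q\cdot t_q^{1+1/n}\geq\mu^2\Bigl(\sum_Qt_q^2\Bigr)^{1+1/n}\geq\mu^{-2/n}(Z/2)^{1+1/n}.
\]
Thus $L^nZ\leq C\mu^2$. Finally, $\mu\leq\nu([0,L)^n)$.
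\end{proof}

\begin{theorem}\label{thm:liouville}
The integers $L_1,L_2,\dots$ can be chosen so that, for every $n$, every measure on $\R^n$ that is stable for $g_n$ is trivial.
\end{theorem}

\begin{proof}
Assume $(\mathbf H_{n-1})$, let $L$ be large, and suppose that a non-trivial stable $\nu$ exists. The pairs of points in $[0,L)^n$ at distance less than $1$ have $\nu\otimes\nu$-measure at most $3^nZ$. By Lemma \ref{lem:spread}, the remaining pairs have measure at least $cL^nZ$. Lemma \ref{lem:kernel}(iv) gives
\[
Y\geq c\,L^{1/2-n}\cdot L^nZ=c\,L^{1/2}Z .
\]
For large $L$ this contradicts Lemma \ref{lem:upper}. Any such $L$ can be taken as $L_n$.
\end{proof}

From now on $g_n$ denotes the profile \eqref{profile} with this choice.

\section{Stable equilibria on manifolds with bounded curvature}\label{sect:manifold}

For $g_n$ we have $b\geq ca$, with $c$ depending only on $n$. Hence there is $R=R(n)$ such that \eqref{tail} holds for all sufficiently small $\kappa$.

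\begin{theorem}\label{thm:main}
For each $n$ there is $\eps_n>0$ with the following property. Let $M$ satisfy \textup{(\textbf M)}, let $\eps\sqrt\kappa\leq\eps_n$, and let
\[
K(x,y)=g_n\bigl(d(x,y)^2/\eps^2\bigr).
\]
Then every stable probability measure on $M$ is a Dirac mass. In particular, every compactly supported $W_\infty$-local minimizer of $E$ is a Dirac mass.
\end{theorem}

\begin{proof}
Rescale to $\eps=1$. If the statement fails, there are manifolds $M_k$ with $\kappa_k\to0$ that carry non-trivial stable probability measures $\rho_k$. Choose $p_k$ with $\rho_k(B_1(p_k))\geq\frac12\sup_x\rho_k(B_1(x))$, and let $\nu_k=\rho_k/\rho_k(B_1(p_k))$. Every unit ball has $\nu_k$-mass at most $2$. Covering by unit balls and using the Bishop--Gromov inequality, we find
\[
\nu_k(B_r(x))\leq C(1+r)^ne^{C\sqrt{\kappa_k}\,r}\qquad\text{for all }x\in M_k,\ r>0 .
\]
Since $a$ and $b$ have Gaussian decay, \eqref{tight} holds. In normal coordinates at $p_k$, a subsequence converges vaguely to a measure of polynomial growth that gives mass at least $1$ to the closed unit ball. By Lemma \ref{lem:limit}, this measure is non-trivial and stable for $g_n$. This contradicts Theorem \ref{thm:liouville}.
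\end{proof}

We decrease $\eps_n$ so that, after rescaling, \eqref{tail} holds and (G1) holds on balls of radius $R+2$.

\begin{remark}\label{rem:convex}
The conclusion fails for power-law potentials on every closed manifold that is not simply connected. More generally, it fails whenever $r\mapsto g(r^2)$ is increasing and convex. This is essentially the obstruction of \cite{Markdahl}. Place three equal masses at equal spacing on a shortest non-contractible loop, of length $\ell_0$. Arcs of this loop minimize up to length $\ell_0/2$, so the three arcs are the unique minimizing geodesics between the masses. Every nearby geodesic triangle is therefore non-contractible and has perimeter at least $\ell_0$. By Jensen's inequality, the measure is a $W_\infty$-local minimizer of $E$.
\end{remark}

\section{The discrete model: almost global consensus}\label{sect:discrete}

For the rest of the paper $M$ is closed and $K$ is as in Theorem \ref{thm:main}. A \emph{network} is a symmetric $N\times N$ matrix of weights $w_{ij}\geq0$ with $\sum_{i,j}w_{ij}=1$ and $m_i:=\sum_jw_{ij}>0$. Its \emph{edges} are the unordered pairs $i\neq j$ with $w_{ij}>0$. We consider
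\begin{equation}\label{ode}
m_ix_i'=-\sum_jw_{ij}\nabla_xK(x_i,x_j),\qquad i=1,\dots,N .
\end{equation}
This is the gradient flow of $E_N=\frac12\sum w_{ij}K(x_i,x_j)$ for the metric $\sum m_i|u_i|^2$ on $M^N$. Let $\lambda(w)$ be the least number such that
\begin{equation}\label{mixing}
\Bigl|\sum_{i,j}w_{ij}\phi_i\psi_j-\sum_im_i\phi_i\sum_jm_j\psi_j\Bigr|\leq\lambda(w)\|\phi\|\|\psi\|,\qquad\text{where }\|\phi\|^2=\sum_im_i\phi_i^2,
\end{equation}
for all $\phi,\psi\in\R^N$. The all-to-all network $w_{ij}=m_im_j$ is the discrete form of \eqref{model}, and it has $\lambda=0$. For a $k$-regular graph, $\lambda$ is the second largest absolute value of an adjacency eigenvalue, divided by $k$. Large random $k$-regular graphs, $k\geq3$, have $\lambda\leq2/\sqrt k$ with high probability \cite{Friedman}.

A configuration $x\in M^N$ is \emph{stable} if there are minimizing geodesics $\gamma_{ij}$ from $x_i$ to $x_j$, with $\gamma_{ji}$ the reverse of $\gamma_{ij}$, such that
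\begin{equation}\label{stableN}
\sum_{i,j}w_{ij}\cA(\gamma_{ij};u_i,u_j)=0,\qquad\sum_{i,j}w_{ij}\cB(\gamma_{ij};u_i,u_j)\geq0
\end{equation}
for all $u_i\in T_{x_i}M$. In the next proof, Theorem \ref{thm:main} shows that most agents are close together. Expansion then controls the remaining ones, in the spirit of \cite{Abdalla}.

\begin{proposition}\label{prop:network}
There is $\lambda_0>0$, depending only on $M$ and $\eps$, such that on every network with $\lambda(w)\leq\lambda_0$, every stable configuration has $x_1=\dots=x_N$.
\end{proposition}

\begin{proof}
Take a sequence of counterexamples with $\lambda(w)\to0$. Since $\cG$ is compact, a subsequence of the measures $\sum w_{ij}\delta_{\gamma_{ij}}$ converges to some $\Pi$, and $\sum m_i\delta_{x_i}$ converges to some $\rho$. By \eqref{mixing}, the endpoint law of $\Pi$ is $\rho\otimes\rho$. The functions $\cA_V$ and $\cB_V$ are continuous on $\cG$, so $\rho$ is stable. By Theorem \ref{thm:main}, $\rho=\delta_p$.

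Let $\phi=(d_p-1)_+$, $\phi_i=\phi(x_i)$ and $r_{ij}=d(x_i,x_j)$. We claim that
\begin{equation}\label{submean}
m_i\phi_i\leq C\sum_jw_{ij}\phi_j\qquad\text{for all }i,
\end{equation}
with $C$ independent of the network. Move only agent $i$ in \eqref{stableN}, and sum the inequality over an orthonormal basis. This gives
\begin{equation}\label{single}
\sum_jw_{ij}\,a(r_{ij})\,\gamma_{ij}'(0)=0,\qquad\sum_jw_{ij}\bigl[(n+n\kappa r_{ij}^2)\,a(r_{ij})-r_{ij}^2\,b(r_{ij})\bigr]\geq0,
\end{equation}
where we have added the non-negative term $j=i$ to the second sum.

Suppose that $d_p(x_i)\geq R+2$. The bracket in \eqref{single} is bounded, and by \eqref{tail} it is at most $-c<0$ when $R\leq r_{ij}\leq\diam M$. So the indices $j$ with $r_{ij}<R$ have total weight $\sum w_{ij}\geq c'm_i$. They all have $\phi_j\geq1$. Since $\phi$ is bounded, \eqref{submean} follows.

Suppose that $1<d_p(x_i)<R+2$. Then for every $j$,
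\[
\phi_i+\nabla\phi(x_i)\cdot\gamma_{ij}'(0)\leq C\phi_j .
\]
Indeed, if $x_j\in B_{R+2}(p)$ this follows from the convexity of $\phi$, and otherwise $\phi_j\geq1$ while the left side is bounded. Multiply by $w_{ij}a(r_{ij})$, sum over $j$, and use the first relation in \eqref{single}. Since $a$ lies between two positive constants on $[0,\diam M]$, we get \eqref{submean}. If $d_p(x_i)\leq1$ there is nothing to prove.

By \eqref{submean}, \eqref{mixing} and Cauchy--Schwarz,
\[
\|\phi\|^2\leq C\sum_{i,j}w_{ij}\phi_i\phi_j\leq C\Bigl(\lambda(w)+\sum_{\phi_i>0}m_i\Bigr)\|\phi\|^2 .
\]
The factor in parentheses tends to zero along the sequence. So eventually all agents lie in $\overline{B_1(p)}$. Taking $u_i=\nabla(d_p^2/2)(x_i)$ in \eqref{stableN} and using (G1), we find $\sum w_{ij}a(r_{ij})r_{ij}^2=0$. A network with $\lambda<1$ is connected, so all agents coincide. This is a contradiction.
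\end{proof}

For smooth energies, the passage from such a statement to the dynamics is standard \cite[Appendix A]{GLPR}. Here the cut locus needs a separate argument. Let $\cC\subset M^N$ be the closed set of configurations in which the two agents of some edge lie in each other's cut locus. Let $\cC_0\subset\cC$ be the part where this happens for exactly one edge, and its agents are joined by exactly two minimizing geodesics, both with non-conjugate endpoints.

Near a point of $\cC_0$ we have $E_N=\min\{f_1,f_2\}$ with $f_1,f_2$ smooth, and $\cC=\{h=0\}$, where $h=f_1-f_2$ and $\nabla h\neq0$. Put
\[
\sigma_1=-\nabla h\cdot\nabla f_1,\qquad\sigma_2=-\nabla h\cdot\nabla f_2=\sigma_1+|\nabla h|^2 .
\]
If $\sigma_1>0$ for one of the two labellings of $f_1,f_2$, the flow crosses $\cC$ transversally from $\{h<0\}$ to $\{h>0\}$. A \emph{regular trajectory} is a continuous curve that starts outside $\cC$, solves \eqref{ode} outside $\cC$, and meets $\cC$ only in such crossings, at a locally finite set of times. It is determined by its initial point. The next two lemmas are proved in Appendix \ref{app:cut}.

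\begin{lemma}\label{lem:regular}
Almost every point of $M^N$ is the initial point of a regular trajectory defined on $[0,\infty)$.
\end{lemma}

\begin{lemma}\label{lem:avoid}
The initial points of regular trajectories that converge to a configuration which is not stable form a null set.
\end{lemma}

\begin{theorem}\label{thm:particles}
Let $M$ be closed and let $K$ be as in Theorem \ref{thm:main}. Let $N$ be arbitrary, and let $w$ be any network with $\lambda(w)\leq\lambda_0$; for example, the all-to-all network with arbitrary masses.
\begin{enumerate}
\item[(i)] The initial configurations from which \eqref{ode} converges to a state other than consensus form a null set.
\item[(ii)] If $M$ and its metric are real-analytic, then for almost every initial configuration there is $p\in M$ such that $x_i(t)\to p$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Proposition \ref{prop:network} and Lemmas \ref{lem:regular} and \ref{lem:avoid}. For (ii) it remains to show that regular trajectories converge. Let $E_\infty=\lim E_N(x(t))$.

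The distance function of an analytic metric is subanalytic \cite{Tamm}, and hence so is $E_N$. Apply the {\L}ojasiewicz inequality for continuous subanalytic functions \cite[Theorem 3.1]{BDL} near each point of the compact set $\{E_N=E_\infty\}$. This gives $\vartheta\in(0,1)$ and $C$ such that $|E_N-E_\infty|^\vartheta\leq C|\nabla E_N|$ outside $\cC$, wherever $|E_N-E_\infty|$ is small. So either the trajectory is eventually constant, or
\[
|x'(t)|\leq-C'\frac{\mathrm d}{\mathrm dt}\bigl(E_N(x(t))-E_\infty\bigr)^{1-\vartheta}
\]
for almost all large $t$. In both cases it has finite length.
\end{proof}

\begin{remark}
Some hypothesis on the network is necessary. The function $r\mapsto g_n(r^2)$ is convex near $0$. If $M$ is not simply connected, the argument of Remark \ref{rem:convex} therefore produces a local minimizer other than consensus on every sufficiently long cycle graph.
\end{remark}

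\section{The continuum model: generic consensus}\label{sect:continuum}

We first record the compactness of solutions in the sense of Definition \ref{def:sol}.

\begin{lemma}\label{lem:compact}
Every $\rho_0\in\cP(M)$ is the initial value of a solution. Every sequence of solutions has a subsequence that converges narrowly, at each time, to a solution.
\end{lemma}

\begin{proof}
The integral that defines $\cV$ is bounded by $C|e|$ and is upper semicontinuous in $(\rho,x,e)$. So $\cV$ is bounded, has convex values, and has a closed graph. Given a sequence of solutions, the laws $\mathbb P_k$ of their random curves are carried by uniformly Lipschitz curves. A subsequence converges narrowly to a law $\mathbb P$. The time marginals and their energies converge as well.

Each curve in $\supp\mathbb P$ is a locally uniform limit of curves that solve the inclusions for the $\mathbb P_k$. Differential inclusions with bounded convex values and closed graph are preserved under such limits \cite[Section 1.4]{AC}. Thus $\mathbb P$ defines a solution. For existence, approximate $\rho_0$ by finitely supported measures that have regular trajectories, using Lemma \ref{lem:regular}.
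\end{proof}

\begin{lemma}\label{lem:track}
Let $x(t)$ be a regular trajectory for $w_{ij}=m_im_j$, with the points $x_i(0)$ distinct, and let $\bar\rho_t=\sum m_i\delta_{x_i(t)}$. If $\rho^k$ are solutions and $W_\infty(\rho^k_0,\bar\rho_0)\to0$, then $W_\infty(\rho_t^k,\bar\rho_t)\to0$ for every $t$.
\end{lemma}

The proof is in Appendix \ref{app:track}.

\begin{theorem}\label{thm:pde}
Let $M$ be a closed real-analytic Riemannian manifold, and let $K$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item[(i)] For $\rho_0$ in an open dense subset of $(\cP(M),W_\infty)$, every solution starting at $\rho_0$ converges to a Dirac mass, exponentially fast in $W_\infty$.
\item[(ii)] For $\rho_0$ in a dense $G_\delta$ subset of $(\cP(M),W_2)$, every solution starting at $\rho_0$ satisfies
\[
\lim_{t\to\infty}\iint d(x,y)\dd\rho_t(x)\dd\rho_t(y)=0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
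(i) The Hessian of $K(\cdot,z)$ at $z$ is $a(0)\,\mathrm{Id}$. Choose $r_0<\inj(M)/2$ so that it is at least $a(0)/2$ on $B_{2r_0}(z)$, for all $z$. While $\diam\supp\rho_t<r_0$, the function $\int K(\cdot,z)\dd\rho_t(z)$ has Hessian at least $a(0)/2$ along the geodesics joining points of the support. So the distance between any two characteristics decays at rate at least $a(0)/2$. Once the diameter is below $r_0$, it therefore decays exponentially. The speeds are bounded by a multiple of the diameter, so $\rho_t$ converges exponentially to a Dirac mass.

Finitely supported measures are $W_\infty$-dense. By Theorem \ref{thm:particles}, so are those whose trajectory is regular and converges to consensus. Such a trajectory has diameter below $r_0/2$ at some time $T$. By Lemma \ref{lem:track}, all solutions that start in some $W_\infty$-neighbourhood of its initial measure have diameter below $r_0$ at time $T$. The union of these neighbourhoods is the required set.

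(ii) Let $O_k$ be the set of $\rho_0$ for which there is a time $t$ such that all solutions starting at $\rho_0$ have $E[\rho_t]<1/k$. This set is $W_2$-open by Lemma \ref{lem:compact}, and it is dense by (i). The space $(\cP(M),W_2)$ is compact, so $\bigcap_kO_k$ is a dense $G_\delta$. On this set $E[\rho_t]\to0$, because the energy is non-increasing. The claim follows from $K\geq cd^2$.
\end{proof}

\begin{remark}\label{rem:compare}
We compare these results with those of \cite{FP}.

\noindent(i) \emph{Initial data.} The limit in Theorem \ref{thm:pde}(ii) is the notion of consensus in \cite[Theorem 3.1]{FP}. The hypothesis of small support is replaced here by genericity. Some exceptional set is unavoidable, since two masses at maximal distance form a stationary solution.

\noindent(ii) \emph{Potentials.} The local theorem of \cite{FP} holds for all strongly attractive potentials. By Remark \ref{rem:convex}, Theorem \ref{thm:main} cannot hold in that generality. We do not know in which dimensions it holds for a single Gaussian.

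\noindent(iii) \emph{Constants.} The numbers $L_n$, $\eps_n$ and $\lambda_0$ come from compactness arguments and are not explicit. We give no bound on the time needed to enter the regime of exponential convergence.
\end{remark}

\appendix

\section{Proofs of Lemmas \ref{lem:regular} and \ref{lem:avoid}}\label{app:cut}

We use two facts.

First, outside a set of Hausdorff codimension at least two, the cut locus of a smooth closed submanifold is a smooth hypersurface whose points are reached by exactly two minimizing geodesics, both non-focal \cite{MM,AG}. Apply this to the diagonal of $M\times M$, whose cut locus is the set of pairs of mutual cut points. The hypersurfaces in $M^N$ that belong to two different edges are transversal, because the equation for one edge has non-zero gradient in an agent that does not belong to the other. Hence $\cC$ is a null set, and
\begin{equation}\label{codim}
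\dim_H(\cC\setminus\cC_0)\leq nN-2 .
\end{equation}

Second, \eqref{barrier} shows that $K$ and $E_N$ are semiconcave. So two regular trajectories satisfy $\frac{\mathrm d}{\mathrm dt}d(x,y)^2\geq-Cd(x,y)^2$ at almost every time at which they are close. By Gronwall's inequality and compactness,
\begin{equation}\label{backward}
d(x(0),y(0))\leq Ce^{Ct}\,d(x(t),y(t)).
\end{equation}
In particular, the initial points of trajectories that lie in a given null set at some rational time form a null set.

\begin{proof}[Proof of Lemma \ref{lem:regular}]
Consider a maximal regular trajectory with a finite lifetime $T$. Its speed is bounded, so it tends to a point $z\in\cC$. By \eqref{backward} and the bound on speeds, $x(0)$ is a Lipschitz function of $(T,z)$ for bounded $T$. By \eqref{codim}, the initial points with $z\notin\cC_0$ form a set of dimension at most $nN-1$.

Now let $z\in\cC_0$. A crossing from $\{h<0\}$ to $\{h>0\}$ requires $\sigma_1>0$, and the opposite crossing requires $\sigma_2<0$. Since $\sigma_2(z)>\sigma_1(z)$, at most one of the two kinds occurs near $z$. So the trajectory arrives at $z$ from one side, say $\{h<0\}$, and $\sigma_1(z)\geq0$. By maximality, $\sigma_1(z)=0$.

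Consider the map that sends $(\tau,z')\in\R\times\cC_0$, for $\tau$ small and $z'$ near $z$, to the image of $z'$ under the time-$\tau$ flow of $\nabla f_1$. Since $\nabla f_1(z)$ is tangent to $\cC_0$, the point $x(t)$ is a critical value of this map for $t$ slightly less than $T$. Countably many such maps suffice. Sard's theorem and \eqref{backward} complete the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:avoid}]
Let $x(t)\to x^*$ be a regular trajectory. Between crossings,
\[
\frac{\mathrm d}{\mathrm dt}|x'|^2=-2\Hess E_N(x',x')\geq-C|x'|^2 .
\]
At a crossing, $|x'|^2$ increases by $\sigma_1+\sigma_2>0$. Since $\int_0^\infty|x'|^2\dd t<\infty$, it follows that $x'(t)\to0$.

For each edge, let $\gamma_{ij}(t)$ be the minimizing geodesic from $x_i(t)$ to $x_j(t)$. It is continuous in $t$, except at the crossings that involve this edge. At such a crossing, the jump of $x_i'$ is $w_{ij}a(d(x_i,x_j))/m_i$ times the jump of the initial velocity of $\gamma_{ij}$. So the jumps of $\gamma_{ij}$ tend to zero, and its set of limit points in $\cG$ is connected. A geodesic with non-conjugate endpoints is isolated among the geodesics with those endpoints. Hence, for each edge, either $\gamma_{ij}(t)$ converges to such a geodesic, or all its limit points have conjugate endpoints.
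\smallskip

\noindent\emph{Case 1: the first alternative holds for every edge.} Let $\Omega$ be the manifold of configurations together with a choice, for each edge, of a connecting geodesic with non-conjugate endpoints. It is second countable, and its projection to $M^N$ is a local diffeomorphism, by which we pull back the metric. Replacing distances by the lengths of the chosen geodesics defines a smooth energy $f$ on $\Omega$. For large $t$ the trajectory lifts to a gradient trajectory of $f$, which converges to a critical point.

Along a minimizing geodesic, Jacobi fields minimize the index form among fields with given end values. So at this critical point
\[
\Hess f(u,u)\leq\frac12\sum_{i,j}w_{ij}\cB(\gamma_{ij};u_i,u_j).
\]
If $x^*$ is not stable, then $\Hess f$ has a negative eigenvalue. By the centre-stable manifold theorem \cite[Theorem III.7]{Shub}, such a critical point has a neighbourhood in which the trajectories that never leave lie in a submanifold of positive codimension. Countably many of these neighbourhoods cover all such critical points. Thus $x(t)$ lies in a fixed null set for all large $t$, and \eqref{backward} applies.
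\smallskip

\noindent\emph{Case 2: the second alternative holds for some edge.} Let $\gamma$ be any limit point of $\gamma_{ij}(t)$, and let $J\neq0$ be a Jacobi field along $\gamma$ that vanishes at both ends. Take a field $W$ with $W(0)=J'(0)$ and $W(1)=0$. The index form satisfies
\[
I(W+\tau J,W+\tau J)=I(W,W)-2\tau|J'(0)|^2 .
\]
This tends to $-\infty$ as $\tau\to\infty$, while the end values stay fixed. Transplanting these fields to nearby geodesics, we see that the least eigenvalue of $\Hess K$ at $(x_i(t),x_j(t))$ tends to $-\infty$. The Hessians of all terms of $E_N$ are bounded above. Therefore $\Delta E_N(x(t))\to-\infty$.

For almost every initial point, no integer is a crossing time. For an integer $k$, the map $x(0)\mapsto x(k)$ is smooth on the open set where the trajectory is regular up to time $k$ and $x(k)\notin\cC$. It is injective, by \eqref{backward}. Its Jacobian is
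\[
\mathcal J_k=\exp\Bigl(-\int_0^k\Delta E_N(x(t))\dd t\Bigr)\prod_{\text{crossings}}\frac{\sigma_2}{\sigma_1},
\]
and each factor $\sigma_2/\sigma_1$ exceeds $1$. So $\mathcal J_k\to\infty$ at almost every initial point that falls under Case 2. On the other hand, $\int\mathcal J_k\leq\operatorname{vol}(M^N)$. By Fatou's lemma these initial points form a null set.
\end{proof}

\section{Proof of Lemma \ref{lem:track}}\label{app:track}

For large $k$, the curves of the solution $\rho^k$ fall into $N$ classes, according to the point $x_i(0)$ near which they start. Class $i$ has mass $m_i$. Let $\delta_k(t)$ be the essential supremum of $d(X(t),x_i(t))$, over all $i$ and all curves $X$ of class $i$. The functions $\delta_k$ are uniformly Lipschitz, and $\delta_k(0)\to0$. It suffices to show that $\delta_k(t)\to0$ for all $t$.

On a compact time interval without crossings, $K$ is smooth near all the pairs $(x_i(t),x_j(t))$, and Gronwall's inequality propagates the convergence. By the uniform Lipschitz bound, the convergence extends to the next crossing time $t_1$. It remains to pass this time.

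Let $\{i,j\}$ be the edge that crosses. Near $(x_i(t_1),x_j(t_1))$ write $K=\min\{K_1,K_2\}$ and $\psi=K_1-K_2$, so that $h=m_im_j\psi$. Fix a small $\tau>0$. For curves $X$ of class $i$ and $\tilde X$ of class $j$, and for almost every $t\in[t_1,t_1+\tau]$, the definition of $\cV$ gives
\begin{align*}
X'&=x_i'(t_1-)+\alpha\,m_j\nabla_x\psi+O(\tau+\delta_k(t_1)),\\
\tilde X'&=x_j'(t_1-)+\tilde\alpha\,m_i\nabla_y\psi+O(\tau+\delta_k(t_1)),
\end{align*}
in local coordinates, with $\alpha,\tilde\alpha\in[0,1]$. The terms with $\alpha$ and $\tilde\alpha$ can only increase $\psi$. Hence, if $\tau$ is small and $k$ is large,
\[
\frac{\mathrm d}{\mathrm dt}\psi(X,\tilde X)\geq\frac{\sigma_1}{m_im_j}-C(\tau+\delta_k(t_1))\geq c>0 .
\]
At time $t_1$ we have $|\psi(X,\tilde X)|\leq C\delta_k(t_1)$. So on the interval $(t_1+C\delta_k(t_1)/c,\ t_1+\tau]$, all these pairs lie in $\{\psi>0\}$, where $K=K_2$. The same is true of the pair $(x_i(t),x_j(t))$. At the start of this interval $\delta_k\leq C'\delta_k(t_1)$. Gronwall's inequality with the smooth kernel $K_2$ now gives $\delta_k\to0$ on $[t_1,t_1+\tau]$. A bounded time interval contains finitely many crossings, so the lemma follows. \qed

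\end{document}
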